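# Factorized duality and exact phase structure of a (2+1)-dimensional four-fermion model with fermion number and chiral chemical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (2+1)-dimensional Gross–Neveu type model with chiral and superconducting channels and chemical potentials $\mu$, $\mu_5$ is studied at large $N$. Its known duality is shown to be a product of two independent symmetries of the thermodynamic potential. At zero temperature this potential is found in elementary functions for arbitrary constant condensates. It is proved that the two condensates never coexist, even in a metastable homogeneous state, and the homogeneous phase portrait is obtained analytically for all couplings and chemical potentials. At $\mu,\mu_5>0$ all its transitions are of first order, which corrects the second order lines reported earlier. At subcritical couplings every one of these transitions is covered by one of two dually conjugated inhomogeneous phases.

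## I. Introduction

Four-fermion theories in 2+1 dimensions are renormalizable in the $1/N$ expansion [1] and serve as effective models of planar materials with Dirac quasiparticles. They allow one to study how chiral symmetry breaking (CSB) competes with superconductivity (SC) [2,3]. In some four-fermion models these two phenomena are related by a duality, first noticed in 1+1 dimensions [4].

Ebert, Khunjua, Klimenko and Zhukovsky [5] established this duality for a planar model with a fermion number chemical potential $\mu$ and a chiral chemical potential $\mu_5$. They computed the thermodynamic potential (TDP) in closed form when one of the two condensates vanishes. The absence of a mixed phase was a numerical observation. The conclusion that $\mu_5$ favors CSB and $\mu$ favors SC was drawn from phase portraits at selected parameter values.

Similar dualities were later found in (3+1)-dimensional quark matter [6] and shown there to hold beyond mean field [7]. Further "weak" dualities are known for the restrictions of the TDP to a single condensate [8]. Recently Khunjua [9] obtained the zero-temperature Nambu–Jona-Lasinio potential in 3+1 dimensions in closed elliptic form, grouping each condensate with a chemical potential. We use the same kind of grouping below.

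Stability analyses of planar Gross–Neveu models have found no inhomogeneous instability in the continuum limit [10], including at chiral imbalance [11]. In Ref. [11], however, the imbalance couples to a charge that the condensate does not carry. In the model of Ref. [5] the chiral condensate does carry this charge. The situation is then that of pairing between unequal Fermi surfaces. At weak coupling such pairing is known to end in a first order transition [12] and to admit modulated states [13,14], also for Dirac fermions [15].

In this paper we treat the model of Ref. [5] analytically at all couplings and obtain four results.

1. The duality factorizes into two commuting symmetries of the full two-condensate TDP, at any temperature.
2. At zero temperature the TDP is an elementary function, and it has no local minimum with both condensates nonzero.
3. The complete homogeneous phase portrait follows from comparing three numbers. The effects of $\mu$ and $\mu_5$ are monotonic throughout parameter space, and the phase boundaries given in Ref. [5] for subcritical couplings must be replaced.
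4. The exact threshold for the instability of the symmetric state to density waves is found. It implies an inhomogeneous ground state in an explicit region.

Section II recalls the model. Section III contains the factorization, the closed form of the TDP and the absence of a mixed phase. The phase structure is derived in Sec. IV. Three Appendices contain the longer calculations.

## II. The model and its thermodynamic potential

The Lagrangian of Ref. [5] contains $N$ four-component spinors, with sums over the flavor indices implied:

$$
L=\bar\psi_k\big[i\gamma^\nu\partial_\nu+\mu\gamma^0+\mu_5\gamma^0\gamma^5\big]\psi_k+\frac{G_1}{N}\Big[(\bar\psi_k\psi_k)^2+(\bar\psi_k i\gamma^5\psi_k)^2\Big]+\frac{G_2}{N}(\psi_k^TC\psi_k)(\bar\psi_jC\bar\psi_j^T).\tag{1}
$$

We work in the leading order in $1/N$. Let $M\ge0$ and $\Delta\ge0$ be constant chiral and difermion condensates. One may take $\mu,\mu_5\ge0$. After the rotation $p_0=i\omega$, the zero-temperature TDP derived in Sec. III of Ref. [5] is

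$$
\Omega=\frac{M^2}{4G_1}+\frac{\Delta^2}{4G_2}-\int\frac{d\omega\,d^2p}{(2\pi)^3}\ln|P|,\qquad P=\omega^4+2c\,\omega^2+a+8i\mu\mu_5\omega|\vec p|,\tag{2}
$$

where

$$
\begin{aligned}
c&=|\vec p|^2+\mu^2+\mu_5^2+M^2+\Delta^2,\\
a&=(\mu_5^2-\mu^2+M^2-\Delta^2)^2-2|\vec p|^2(\mu^2+\mu_5^2-M^2-\Delta^2)+|\vec p|^4 .
\end{aligned}
$$

As in Ref. [5], the renormalized couplings are defined by

$$
\frac1{4G_i}=\frac1{2\pi g_i}+\int\frac{d^2p}{(2\pi)^2|\vec p|}.\tag{3}
$$

Thus $g_i>0$ means a subcritical coupling and $g_i<0$ a supercritical one. The TDP of the free gas is $-R^3/6\pi$, where

$$
R^3=\tfrac12\big(|\mu+\mu_5|^3+|\mu-\mu_5|^3\big).\tag{4}
$$

By the power mean inequality $R^2\ge\mu^2+\mu_5^2$, strictly if $\mu\mu_5>0$.

Put $K^2=\omega^2+|\vec p|^2$, and let $P_0$ be the value of $P$ at $M=\Delta=0$. The renormalized TDP is then

$$
\Omega=\frac{M^2}{2\pi g_1}+\frac{\Delta^2}{2\pi g_2}+\Phi,\qquad
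\Phi=-\frac{R^3}{6\pi}-\int\frac{d\omega\,d^2p}{(2\pi)^3}\left[\ln\left|\frac{P}{P_0}\right|-\frac{2(M^2+\Delta^2)}{K^2}\right].\tag{5}
$$

The integrand is $O(K^{-4})$ at infinity and its singularities are integrable. The order of the integrations is therefore immaterial.

The duality of Ref. [5] is the invariance of $\Omega$ under

$$
\mathcal D:\quad g_1\leftrightarrow g_2,\quad M\leftrightarrow\Delta,\quad\mu\leftrightarrow\mu_5.\tag{6}
$$

It comes from a local Pauli–Gürsey transformation of the spinors, so it also applies to coordinate dependent condensates. The symmetric, CSB and SC phases will be denoted I, II and III.

## III. Calculation of the TDP

### A. Factorization of the duality

Introduce the variables

$$
A=M^2+\mu_5^2,\qquad B=\Delta^2+\mu^2,\qquad \kappa=\mu_5^2-\mu^2,
$$

and set $\omega=K\cos\theta$, $|\vec p|=K\sin\theta$. Collecting terms in (2) gives

$$
P=K^4+2K^2(A+B-2w)+(A-B)^2,\qquad w=(\mu^2+\mu_5^2)\sin^2\theta-i\mu\mu_5\sin2\theta.\tag{7}
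$$

This expression is symmetric in $A,B$ and, separately, in $\mu,\mu_5$. The other ingredients of $\Phi$ in (5) have the same two symmetries. Hence

$$
\Phi(A,B;\mu,\mu_5)=\Phi(B,A;\mu,\mu_5)=\Phi(A,B;\mu_5,\mu).\tag{8}
$$

Adding the constant $\mu_5^2/2\pi g_1+\mu^2/2\pi g_2$ turns $\Omega$ into $A/2\pi g_1+B/2\pi g_2+\Phi$. *This function is invariant under each of the transformations*

$$
\begin{aligned}
\mathcal D_1:&\quad M^2\to\Delta^2-\kappa,\quad \Delta^2\to M^2+\kappa,\quad g_1\leftrightarrow g_2\quad(\mu,\mu_5\ \text{fixed}),\\
\mathcal D_2:&\quad M^2\to M^2+\kappa,\quad \Delta^2\to\Delta^2-\kappa,\quad \mu\leftrightarrow\mu_5\quad(g_1,g_2\ \text{fixed}).
\end{aligned}\tag{9}
$$

They commute, each squares to the identity, and $\mathcal D=\mathcal D_1\mathcal D_2$. They relate physical configurations whenever the new squares are nonnegative. Unlike $\mathcal D$, they can map a state with one condensate to a state with two.

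Equation (7) holds at each frequency separately. The factorization therefore remains valid at nonzero temperature, where the $\omega$ integral becomes a Matsubara sum. From now on the temperature is zero.

### B. The TDP in closed form

By (8) it suffices to take $A\ge B$. With principal square roots, (7) factorizes as

$$
P=(K^2+m_+^2)(K^2+m_-^2),\qquad m_\pm=\sqrt{A-w}\pm\sqrt{B-w}.\tag{10}
$$

Clearly $\mathrm{Re}\,m_+\ge0$. Since $m_+m_-=A-B\ge0$, also $\mathrm{Re}\,m_-\ge0$. In each direction $\theta$ the problem thus looks like the vacuum problem with complex masses.

For $\mathrm{Re}\,m\ge0$ one has

$$
\int_0^\infty\frac{K^2dK}{2\pi^2}\left[\ln\left|1+\frac{m^2}{K^2}\right|-\frac{\mathrm{Re}\,m^2}{K^2}\right]=-\frac{\mathrm{Re}\,m^3}{6\pi}.
$$

For $\mathrm{Re}\,m>0$ this follows by differentiating in $m^2$, and for $\mathrm{Re}\,m=0$ by continuity. Write $\langle\cdots\rangle=\frac12\int_0^\pi\sin\theta\,d\theta\,(\cdots)$. Up to a term independent of $M$ and $\Delta$, we get $\Phi=\mathrm{Re}\langle m_+^3+m_-^3\rangle/6\pi$. Now

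$$
m_+^3+m_-^3=8(A-w)^{3/2}-6(A-B)(A-w)^{1/2}.
$$

Consequently, for $A\ge B$,

$$
2\pi\Phi=S(A)-(A-B)\,h(A),\qquad h(A)=2\,\mathrm{Re}\big\langle\sqrt{A-w}\big\rangle,\qquad S'(A)=2h(A),\tag{11}
$$

where $S=\frac83\mathrm{Re}\langle(A-w)^{3/2}\rangle+\text{const}$. *The TDP is exactly linear in the smaller of the variables $A$ and $B$.* This is true whether or not the fermion spectrum has a gap.

We also need the fact that, for $A>\max(\mu^2,\mu_5^2)$, the function $h$ is continuously differentiable with

$$
h'(A)=\mathrm{Re}\big\langle(A-w)^{-1/2}\big\rangle>0.\tag{12}
$$

If $\mu\mu_5=0$, then $A-w$ is real and bounded away from zero. If $\mu\mu_5>0$, then $|A-w|\ge\mu\mu_5|\sin2\theta|$, which supplies an integrable majorant. In both cases $A-w$ lies off the negative real axis for almost all $\theta$, so its principal root has a positive real part. This proves (12).

The angular integral need not be performed. Denote by $U(M^2;\mu,\mu_5)$ the value of $\Phi$ at $\Delta=0$. It was found in Ref. [5] and is rederived in Appendix A. Put $u=M^2$, $r=\sqrt{u+\mu_5^2}$ and $y=\sqrt{\max(\mu^2-u,0)}$. Then

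$$
6\pi U=\begin{cases}3\mu u-\mu^3-3\mu\mu_5^2,& r\le\mu,\\[1mm]
2r^3-3\mu_5^2r-3\mu_5\mu y-3\mu_5u\ln\dfrac{\mu_5+r}{\max(M,\mu)+y},& r\ge\mu.\end{cases}\tag{13}
$$

A linear function of $B$ is fixed by its values at two points, and both $\mu^2$ and $\mu_5^2$ are at most $A$. At $B=\mu^2$ we have $\Phi=U(M^2;\mu,\mu_5)$. At $B=\mu_5^2$, Eq. (8) gives $\Phi=U(M^2+\kappa;\mu_5,\mu)$. Therefore, for $\Delta^2\le M^2+\kappa$,

$$
\boxed{\ \Omega=\frac{M^2}{2\pi g_1}+\frac{\Delta^2}{2\pi g_2}+\Big(1-\frac{\Delta^2}{\kappa}\Big)U(M^2;\mu,\mu_5)+\frac{\Delta^2}{\kappa}\,U(M^2+\kappa;\mu_5,\mu).\ }\tag{14}
$$

The case $\kappa=0$ is obtained as a limit, and the region $\Delta^2\ge M^2+\kappa$ by applying $\mathcal D$. Equations (13) and (14) give the whole TDP in elementary functions.

### C. Absence of a mixed phase

*For arbitrary $g_1,g_2,\mu,\mu_5$, the TDP has no local minimum with $M>0$ and $\Delta>0$.*

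Suppose there is one. By duality we may assume $A\ge B$ at this point. Then $A>\max(\mu^2,\mu_5^2)$, so (12) applies.

First let $A>B$. According to (11),

$$
2\pi\,\partial_B\Omega=\frac1{g_2}+h(A),\qquad 2\pi\,\partial_A\Omega=\frac1{g_1}+h(A)-(A-B)h'(A).
$$

The first derivative vanishes at the minimum and does not depend on $B$. So $\Omega$ is constant along a short segment in the $B$ direction, and all points of this segment are local minima. The second derivative must then vanish on the whole segment. This is impossible because $h'(A)>0$.

Now let $A=B$, and consider the two points $(A\pm\epsilon,A\mp\epsilon)$ with small $\epsilon>0$. By (8), $\Phi$ has the same value at both. By (11) and (12),

$$
\pi\big[\Phi(A+\epsilon,A-\epsilon)-\Phi(A,A)\big]=\int_A^{A+\epsilon}h(x)\,dx-\epsilon\,h(A+\epsilon)<0 .
$$

The remaining terms of $\Omega$ are linear in $A$ and $B$ and drop out of the average over the two points. At least one of these points therefore has a lower TDP than $(A,A)$. The statement is proved.

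A global minimum does exist. For $A\ge B$,

$$
\Omega(M,\Delta)=\Omega(M,0)+\frac{\Delta^2}{2\pi}\Big[\frac1{g_2}+h(A)\Big],
$$

and both $\Omega(M,0)$ and $h(A)$ tend to $+\infty$ with $A$. The region $B\ge A$ is dual. Thus the global minimum lies on one of the two axes.

## IV. Phase structure

In subsections A–C the condensates are constant. This restriction is removed in subsection D.

### A. The general phase portrait

Define

$$
\varphi(r,b)=r-b\,\mathrm{artanh}\frac br,\qquad r>b\ge0 .
$$

This function increases with $r$ and decreases with $b$. For $b>0$ it takes every real value once. Let $r_1$ and $r_2$ be the solutions of

$$
\varphi(r_1,\mu_5)=-\frac1{g_1},\qquad \varphi(r_2,\mu)=-\frac1{g_2},\tag{15}
$$

and put $M_0=\sqrt{r_1^2-\mu_5^2}$, $\Delta_0=\sqrt{r_2^2-\mu^2}$. If $\mu_5=0$ and $g_1>0$ we set $r_1=0$, and similarly for $r_2$.

*For all parameter values,*

$$
\boxed{\ \min\Omega=-\frac1{6\pi}\big[\max(R,r_1,r_2)\big]^3 .\ }\tag{16}
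$$

*The global minimum is at $(0,0)$, $(M_0,0)$ or $(0,\Delta_0)$ according to whether $R$, $r_1$ or $r_2$ is the largest.* In case of a tie the corresponding points are degenerate, and there are no other global minima.

To prove this, consider the restriction $F(u)=u/2\pi g_1+U(u;\mu,\mu_5)$ of $\Omega$ to the $M$ axis. Appendix A shows that $F$ is continuously differentiable for $u>0$, concave on $[0,\mu^2]$ and strictly convex on $[\mu^2,\infty)$. On the latter interval $2\pi F'=1/g_1+\varphi(r,\mu_5)$. Also $F(0)=-R^3/6\pi$.

If $M_0>\mu$, the only possible minima of $F$ are $u=0$ and $u=M_0^2$. Eliminating $g_1$ by (15) and using (13), we find

$$
6\pi F(M_0^2)=-3M_0^2r_1+2r_1^3-3\mu_5^2r_1=-r_1^3 .
$$

If $M_0\le\mu$, then $F'\ge0$ at $u=\mu^2$, where $F'$ is smallest. So $F$ is nondecreasing and its minimum is $F(0)$. In this case $r_1^2\le\mu^2+\mu_5^2\le R^2$.

In both cases $\min F=-\max(R,r_1)^3/6\pi$. The dual result on the $\Delta$ axis and Sec. III C give (16).

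The function $F$ can have a flat segment of minima only if $\mu_5=0$ and $\mu=-1/g_1>0$. But then $r_2>\mu=R=r_1$, so these points are not global minima of $\Omega$. This completes the proof.

The phase boundaries are now explicit. For $\mu>0$ define

$$
\lambda_h(\mu,\mu_5)=\mu_5\,\mathrm{artanh}\frac{\mu_5}{R}-R .\tag{17}
$$

The condition $r_1>R$ is equivalent to $1/g_1<\lambda_h(\mu,\mu_5)$. The boundaries are as follows.

| Boundary | Equation | Valid where |
|---|---|---|
| I–II | $1/g_1=\lambda_h(\mu,\mu_5)$ | $r_2\le R$ |
| I–III | $1/g_2=\lambda_h(\mu_5,\mu)$ | $r_1\le R$ |
| II–III | $M_0^2+\mu_5^2=\Delta_0^2+\mu^2$ | $r_1\ge R$ |

The triple points are the common solutions of the first two equations.

*At $\mu,\mu_5>0$ all these transitions are of first order.* Indeed, $r_1\ge R$ implies $M_0>\mu$, and $r_2\ge R$ implies $\Delta_0>\mu_5$. A condensate therefore always disappears by a finite jump.

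### B. The role of the chemical potentials

*A point of phase II stays in phase II when $\mu_5$ is increased or $\mu$ is decreased. For any $g_1,g_2,\mu$, phase II is reached at sufficiently large $\mu_5$.* The dual statement holds for phase III.

Decreasing $\mu$ leaves $r_1$ unchanged and does not raise $r_2$ or $R$. Increasing $\mu_5$ raises $r_1$ and leaves $r_2$ unchanged. It also preserves the inequality $r_1>R$. For $\mu=0$ this is clear, since then $R=\mu_5$. For $\mu>0$ it follows from the inequality

$$
\partial\lambda_h/\partial\mu_5>0\qquad(\mu_5>0),\tag{18}
$$

proved in Appendix B. Finally, $r_1$ and $\lambda_h$ both tend to $+\infty$ with $\mu_5$.

With growing $\mu_5$ the phases therefore occur in the order III, I, II. Some of them may be absent, but none is reentrant.

There is also a selection rule. If $G_1\ge G_2$ and $\mu_5\ge\mu$, then (15) gives $r_1\ge r_2$. The SC state can then never be the unique minimum.

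### C. Selfdual phase portraits

Let $g_1=g_2=g$. Then $r_1=r_2>0$ requires $\mu=\mu_5$, where $R=4^{1/3}\mu$. For $g<0$ there is exactly one triple point,

$$
\mu_T=\mu_{5T}=\frac{1}{|g|\,\big(4^{1/3}-\mathrm{artanh}\,4^{-1/3}\big)}\approx\frac{1.18}{|g|}.\tag{19}
$$

This agrees with the numerical value $1.2/|g|$ of Ref. [5].

For $g>0$ our result differs from that of Ref. [5], where the I–II boundary is given as a second order line,

$$
\mu=\mu_5\exp\Big(-1-\frac1{g\mu_5}\Big).\tag{20}
$$

Equation (20) is the condition $F'(0)=0$. On this line $\mu<\mu_5$, so $F$ is strictly concave on $[0,\mu^2]$ by Appendix A. Hence $F$ decreases away from the origin, and (20) is a spinodal inside phase II. The homogeneous transition is the first order line $1/g=\lambda_h$. The same correction applies to the dual line and to the portrait with $g_2=0.2g_1>0$ in Ref. [5].

At weak coupling, $g\mu_5\to0^+$, one has $\lambda_h\simeq\mu_5[\ln(\sqrt2\mu_5/\mu)-1]$. The transition then occurs at $\sqrt2$ times the value (20), i.e. at the Chandrasekhar–Clogston limit $\mu=M_0/\sqrt2$ [12].

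### D. Dually conjugated inhomogeneous phases

Expand the TDP around the symmetric state in static complex fields $\mathcal M(\vec x)$ and $\Delta(\vec x)$. Here $\mathcal M$ combines the scalar and pseudoscalar condensates. Conservation of momentum and of fermion number makes the quadratic form diagonal:

$$
\Omega=-\frac{R^3}{6\pi}+\sum_{\vec Q}\Big[\Gamma_1(Q)|\mathcal M_{\vec Q}|^2+\Gamma_2(Q)|\Delta_{\vec Q}|^2\Big]+\cdots .
$$

The function $\Gamma_2$ is the dual image of $\Gamma_1$. Put $k=Q/2$ and $\mu_>=\max(\mu,\mu_5)$. The calculation in Appendix C gives

$$
2\pi\Gamma_1=\frac1{g_1}+\mu_>+\begin{cases}
-\displaystyle\int_{\max(k,\mu)}^{\mu_5}\sqrt{\frac{\mu_5^2-k^2}{x^2-k^2}}\;dx,&\max(k,\mu)<\mu_5,\\[3mm]
\sqrt{k^2-\mu_5^2}\,\arccos(\mu_>/k),&k>\mu_>,\\[1mm]
0,&\text{otherwise.}
\end{cases}\tag{21}
$$

For $\mu\ge\mu_5$ the minimum is attained at $Q=0$.

Let $0<\mu<\mu_5$. For $k\le\mu$ the integrand in (21) increases with $k$. For $\mu\le k\le\mu_5$ the integral equals $\sqrt{\mu_5^2-k^2}\,\mathrm{arccosh}(\mu_5/k)$, which decreases. So the minimum of $\Gamma_1$ lies at $Q=2\mu$. *The function $\Gamma_1$ takes negative values if and only if*

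$$
\frac1{g_1}<\lambda_w(\mu,\mu_5)\equiv\sqrt{\mu_5^2-\mu^2}\;\mathrm{arccosh}\frac{\mu_5}{\mu}-\mu_5 .\tag{22}
$$

Appendix C also gives a trial state showing that a density wave then has a strictly lower TDP than the symmetric state.

The two thresholds are compared in Appendix B, with the result

$$
\lambda_w(\mu,\mu_5)>\lambda_h(\mu,\mu_5)\qquad\text{for }\ 0<\mu\le\tfrac35\mu_5 .\tag{23}
$$

Suppose that $\lambda_h\le1/g_1<\lambda_w$ and $r_2\le R$. By (16), no homogeneous state has a TDP below $-R^3/6\pi$. By (22), a density wave does. *In this region, which is nonempty by (23), the ground state is inhomogeneous.* In the dual region the unstable mode is a pair density wave with $Q=2\mu_5$.

The consequence is strongest for subcritical couplings, $g_1,g_2>0$. The function $\lambda_h$ decreases with $\mu$. At $\mu=\frac35\mu_5$ one has $R>\frac54\mu_5$, and hence

$$
\lambda_h<\mu_5\big(\ln3-\tfrac54\big)<0 .
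$$

So phase II and its boundary lie in the sector $\mu<\frac35\mu_5$. Dually, phase III and its boundary lie in the sector $\mu_5<\frac35\mu$. These sectors are disjoint, so $r_2<R$ on the I–II boundary, and (23) applies along all of it.

The inequality between the energies of the wave and of the best homogeneous state is strict, and so it persists on both sides of the boundary. *For $g_1,g_2>0$ and $\mu,\mu_5>0$, every homogeneous phase boundary lies inside an inhomogeneous phase.*

At weak coupling, (22) reduces to $\mu<M_0$, the known two-dimensional Larkin–Ovchinnikov–Fulde–Ferrell threshold [14]. In this limit the spinodal, the homogeneous transition and the onset of the wave occur at values of $\mu$ in the ratio $1:\sqrt2:2$.

## V. Summary and conclusions

The duality between CSB and SC in the model (1) is the product of the two symmetries (9). At zero temperature the TDP is moreover linear in the smaller of $M^2+\mu_5^2$ and $\Delta^2+\mu^2$. These two properties determine the TDP from its values on the axes, Eq. (14), and they exclude a homogeneous mixed phase.

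The homogeneous phase portrait in all four parameters is contained in Eq. (16). It shows that $\mu_5$ always promotes CSB and $\mu$ always promotes SC, and that the transitions at $\mu,\mu_5>0$ are of first order. The homogeneous results also hold for the alternative model in Appendix B of Ref. [5], which has the same TDP with $\mu_5$ replaced by $\mu_3$.

Allowing the condensates to vary in space adds a dual pair of inhomogeneous phases. At subcritical couplings they cover all homogeneous transitions. We have not determined their spatial structure or their full extent, so (16) is in general only an upper bound on the unrestricted ground state TDP. The absence of a mixed phase at nonzero temperature also remains open, since (11) relies on integrating over continuous frequencies.

## Appendix A: Evaluation of the function $U$

At $\Delta=0$ the quasiparticle energies are $\pm\mu\pm E_\pm$, with all sign combinations, where $E_\pm=\sqrt{u+(|\vec p|\pm\mu_5)^2}$. The fermion contribution to the TDP is

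$$
-\int\frac{d^2p}{(2\pi)^2}\sum_\pm\max(\mu,E_\pm).
$$

Use the cutoff $|\vec p|<\Lambda$, for which the last term of (3) equals $\Lambda/2\pi$. Differentiate in $u$, substitute $q=|\vec p|\pm\mu_5$, and use $|q-\mu_5|+|q+\mu_5|=2\max(|q|,\mu_5)$. This gives

$$
f(u)\equiv2\pi\,\partial_uU=\lim_{\Lambda\to\infty}\left[\Lambda-\int_y^\Lambda\frac{\max(q,\mu_5)\,dq}{\sqrt{q^2+u}}\right]=\begin{cases}\mu,&r\le\mu,\\ r-\mu_5\ln\dfrac{\mu_5+r}{\max(M,\mu)+y},&r\ge\mu.\end{cases}
$$

Integration with $U(0)=-R^3/6\pi$ yields (13).

The function $f$ is continuous for $u>0$ and constant for $r\le\mu$. For $M<\mu<r$ we have $y<\mu_5$, so that $y(\mu+y)<\mu_5(\mu_5+r)$ and

$$
f'(u)=\frac1{2(\mu_5+r)}-\frac{\mu_5}{2y(\mu+y)}<0 .
$$

For $M>\mu$ we have $f=\varphi(r,\mu_5)$, which is strictly increasing. These are the properties used in Sec. IV.

## Appendix B: Proofs of the inequalities (18) and (23)

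**Inequality (18).** Differentiating (17) and using $\mathrm{artanh}\,z>z$, we obtain

$$
\begin{aligned}
(R^2-\mu_5^2)\frac{\partial\lambda_h}{\partial\mu_5}&=(R^2-\mu_5^2)\,\mathrm{artanh}\frac{\mu_5}{R}+\mu_5R-R^2\frac{\partial R}{\partial\mu_5}\\
&>\frac{\mu_5(2R^2-\mu_5^2)}{R}-R^2\frac{\partial R}{\partial\mu_5}.
\end{aligned}
$$

It remains to show that the last expression is nonnegative. Put $z=R/\mu_>$, so that $1\le z\le4^{1/3}$.

If $\mu\ge\mu_5$, then $R^3=\mu^3+3\mu\mu_5^2$ and $R^2\,\partial R/\partial\mu_5=2\mu\mu_5$. The required inequality becomes $(z-1)(z^2-5z+1)\le0$.

If $\mu\le\mu_5$, then $R^3=\mu_5^3+3\mu_5\mu^2$ and $R^2\,\partial R/\partial\mu_5=\mu^2+\mu_5^2$. The required inequality becomes $(z-1)(z^3+z^2-5z-3)\le0$.

In both cases the second factor is negative on $[1,4^{1/3}]$.

**Inequality (23).** Choose units with $\mu_5=1$, and put $s=\sqrt{1-\mu^2}$. Since $R^3-1=3\mu^2$,

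$$
\mathrm{artanh}\frac1R=\frac12\ln\frac{(R+1)(R^2+R+1)}{3\mu^2}.
$$

Using also $\mu^2=(1-s)(1+s)$, we find

$$
2(\lambda_w-\lambda_h)=(1+s)\ln(1+s)+(1-s)\ln(1-s)+\chi(R),
$$

where

$$
\chi(R)=2(R-1)-\ln\frac{(R+1)(R^2+R+1)}{3}.
$$

For $R\ge1$ one has $\chi'\ge2-\frac12-1>0$, so $\chi(R)\ge\chi(1)=-\ln2$. The $s$-dependent terms increase with $s$, and $\mu\le\frac35$ means $s\ge\frac45$. Hence

$$
2(\lambda_w-\lambda_h)\ge\frac15\ln\frac{9^9}{2^5\,5^{10}}=\frac15\ln\frac{387420489}{312500000}>0 .
$$

## Appendix C: The two-point function in the symmetric phase

At $\Delta=0$, in a basis of $\gamma^5$ eigenvectors, the one-particle Hamiltonian can be written as

$$
H=\begin{pmatrix}\vec\tau\cdot\vec p-\mu_R&\mathcal M\\ \mathcal M^*&-\vec\tau\cdot\vec p-\mu_L\end{pmatrix},\qquad\mu_{R,L}=\mu\pm\mu_5,
$$

where $\vec\tau$ are two Pauli matrices. Second order perturbation theory gives

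$$
\Gamma_1=\frac1{4G_1}-2\int\frac{d\omega\,d^2p}{(2\pi)^3}\frac{p_R\cdot p_L}{p_R^2\,p_L^2},\qquad p_{R,L}=\big(\omega-i\mu_{R,L},\ \vec p\pm\vec Q/2\big),
$$

with Euclidean scalar products. We use the identity $2p_R\cdot p_L=p_R^2+p_L^2-4(k^2-\mu_5^2)$. The integrals of $1/p_{R,L}^2$ equal $(\Lambda-|\mu_{R,L}|)/4\pi$, up to terms that vanish as $\Lambda\to\infty$. Since $|\mu_R|+|\mu_L|=2\mu_>$,

$$
2\pi\Gamma_1=\frac1{g_1}+\mu_>+8\pi(k^2-\mu_5^2)\,I,\qquad I=\int\frac{d\omega\,d^2p}{(2\pi)^3}\frac1{p_R^2\,p_L^2}.\tag{C1}
$$

Integrals of this type also arise in the polarization function of doped graphene [16]. Expand both denominators in partial fractions in $\omega$, and apply

$$
\int\frac{d\omega}{2\pi}\frac1{(i\omega-\xi)(i\omega-\xi')}=-\frac{\mathrm{sgn}\,\xi-\mathrm{sgn}\,\xi'}{2(\xi-\xi')} .
$$

Collect the terms containing $\mathrm{sgn}\,\xi$ and $\mathrm{sgn}\,\xi'$ separately, each as a principal value. In the first group let $\varepsilon=\pm|\vec p+\vec Q/2|$ label the two bands, and in the second let $\varepsilon=\pm|\vec p-\vec Q/2|$. Then $I=I_++I_-$, where

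$$
I_\pm=\frac1{32\pi}\int_{-\Lambda}^{\Lambda}d\varepsilon\;\mathrm{sgn}\,\varepsilon\;\mathrm{sgn}(\varepsilon-\mu\mp\mu_5)\;\mathrm{P}\!\!\int_0^{2\pi}\frac{d\phi}{2\pi}\frac1{k^2-\mu_5^2\pm\mu_5\varepsilon-k\varepsilon\cos\phi}.
$$

These integrals are at most logarithmically divergent, so shifts of the cutoff do not matter. The principal value average of $1/(\alpha-\beta\cos\phi)$ is $\mathrm{sgn}\,\alpha/\sqrt{\alpha^2-\beta^2}$ for $|\alpha|>|\beta|$, and zero for $|\alpha|<|\beta|$. Put $x=\varepsilon\mp\mu_5$ and $D=(\mu_5^2-k^2)(x^2-k^2)$. Then

$$
I_\pm=\frac1{32\pi}\int_{D>0}\frac{dx}{\sqrt D}\;\mathrm{sgn}(x-\mu)\,\mathrm{sgn}(x\pm\mu_5)\,\mathrm{sgn}(k^2\pm\mu_5x).
$$

For $k<\mu_5$ the domain is $|x|>k$, and the last sign equals $\pm\mathrm{sgn}\,x$. In the sum $I_++I_-$ only $|x|<\mu_5$ survives.

For $k>\mu_5$ the domain is $|x|<k$, and the last sign is $+1$. Now only $|x|>\mu_5$ survives.

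In both cases, adding the contributions of $x$ and $-x$ removes the region $|x|<\mu$. Thus

$$
I=\frac1{8\pi}\int_{\max(k,\mu)}^{\mu_5}\frac{dx}{\sqrt D}\quad(k<\mu_5),\qquad I=\frac1{8\pi}\int_{\mu_>}^{k}\frac{dx}{\sqrt D}\quad(k>\mu_5),
$$

where an integral is zero if its lower limit exceeds its upper limit. Substitution in (C1) gives (21). As a check, at $Q=0$ it reproduces $2\pi F'(0)=1/g_1+f(0)$ from Appendix A.

Finally, we show that $\Gamma_1(Q)<0$ lowers the energy, despite the small denominators near the Fermi surfaces. For $\mathcal M=Me^{i\vec Q\cdot\vec x}$ the Hamiltonian splits into $4\times4$ blocks. In each block, rotate the occupied free states by $e^{MX}$. Here $X$ is the anti-Hermitian matrix of first order perturbation theory between occupied and empty states, with all transitions of energy less than $\delta$ omitted.

The matrix $X$ is bounded and is $O(1/|\vec p|)$ at large momenta. Odd orders in $M$ vanish because $X$ changes chirality. The TDP of this trial state is therefore

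$$
-\frac{R^3}{6\pi}+\Gamma_1^{(\delta)}M^2+O(M^4),
$$

with a convergent remainder at fixed $\delta$. By monotone convergence $\Gamma_1^{(\delta)}\to\Gamma_1$ as $\delta\to0$. Choosing first $\delta$ and then $M$ small gives a state below the symmetric one.
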